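\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the stable Bernstein theorem in $\mathbf{R}^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by integration by parts that hyperplanes are the only complete, connected, two-sided stable minimal hypersurfaces in $\mathbf{R}^5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n\to\R^{n+1}$ be a two-sided immersion with second fundamental form $A$. It is called \emph{minimal} when $\Tr A=0$, and \emph{stable} when in addition
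\begin{equation}\label{eq:stable}
\int_M |A|^2f^2\le\int_M|\nabla f|^2\qquad\text{for every } f\in C_c^\infty(M).
\end{equation}
The stable Bernstein problem is to decide whether completeness then forces $A$ to vanish. Chodosh--Li--Minter--Stryker \cite{CLMS} settled the case $n=4$. This paper gives a short proof of their theorem.

\begin{theorem}\label{thm:main}
Let $M^4\to\R^5$ be a two-sided stable minimal immersion, with $M$ connected and complete. Then the immersion is an isometry onto an affine hyperplane.
\end{theorem}

The corresponding result in $\R^3$ is due to do Carmo--Peng, Fischer-Colbrie--Schoen, and Pogorelov \cite{dCP,FCS,P}. In $\R^4$ it was first proved by Chodosh--Li \cite{CL}, and several other proofs are now available \cite{CL2,CMR,CCMMR,HW,Lynch}. Mazet \cite{Mazet} extended the method of \cite{CLMS} to $\R^6$. Recently Hong--Li--Wang \cite{HLW} settled the problem in $\R^7$, which gives a second proof of Theorem \ref{thm:main} by passing to $M\times\R^2$. From $\R^8$ onward there are non-flat examples \cite{BDG,HS}.

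\subsection{Discussion of the method and of earlier work}

Suppose that $M^4$ is not flat. Stability then provides a positive superharmonic function $G$ of finite energy that is harmonic outside a compact set. The proof concerns the integral
\[
J=\int_M|A|^2|\nabla G|^2\,G^{-8/5},
\]
which is positive by construction. We first show that $J<\infty$ by integrating the divergence of one explicit vector field. We then combine Hardy's inequality with an inequality of Schoen--Simon--Yau to obtain $J\le\frac{24}{25}J$, a contradiction. Both inequalities are reproved below. We take for granted only the Gauss and Codazzi equations, the formulas of Bochner and Simons, and the basic theory of the Laplace equation on bounded domains.

The proof in \cite{CLMS} is of a different nature. It establishes Euclidean volume growth using a conformal change, $\mu$-bubbles, a spectral volume comparison theorem, a one-end theorem, and the isoperimetric inequality. None of these is needed here.

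The closest earlier work is \cite{HLW}. The relations that we use to bound $J$ all appear, for $n=6$, in \cite[Section 3]{HLW}. They are the divergence identities of Proposition \ref{prop:div}, stability tested with $|\nabla G|$, and the Schoen--Simon--Yau inequality, each weighted by a power of $G$. The shifted Hessian with which we complete a square is also used there, and it derives from Colding \cite{Colding}. Two things are different here.
\begin{itemize}
\item One combination of these relations, with constant coefficients, is positive for the whole range of weights that we need (Proposition \ref{prop:key}). This range includes a weight for which finite energy alone controls the cutoff errors. In \cite{HLW} the initial integrability comes from a blow-up reduction to bounded curvature, the Michael--Simon inequality, and the Cheng--Yau estimate, and it is then improved by a continuation argument. Here the single weight $G(G+\eps)^{-4/5}$ replaces all four steps.
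\item Hardy's inequality ends the proof well before the exponent that is critical for the Euclidean Green function. In the harder dimension treated in \cite{HLW}, that exponent is reached by means of further tensor identities and computer-verified inequalities, and flatness comes from the sharp isoperimetric inequality.
\end{itemize}

\begin{remark}
Green functions were used for the stable Bernstein problem in \cite{CL}, and were combined with weighted Schoen--Simon--Yau inequalities in \cite{CCMMR}. Testing stability with the gradient of a harmonic function goes back to Schoen--Yau \cite{SY}. We do not reprove the explicit volume bounds or the finite index theorem that accompany Theorem \ref{thm:main} in \cite{CLMS}.
\end{remark}

\subsection{Organization}
Section \ref{sec:not} fixes notation. Section \ref{sec:pot} constructs $G$ and proves the two classical inequalities. The finiteness of $J$ is shown in Section \ref{sec:est}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

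\section{Notation and Conventions}\label{sec:not}

Throughout, $M^4\to\R^5$ satisfies the hypotheses of Theorem \ref{thm:main}, $g$ is the induced metric, and $a=|A|$. We identify symmetric $2$-tensors with endomorphisms. By approximation, \eqref{eq:stable} holds for compactly supported Lipschitz functions. The letters $c$ and $C$ denote positive absolute constants. We use the following standard facts.
\begin{itemize}
\item \emph{The Gauss equation}: $\Ric=-A^2$. For a harmonic function $u$, Bochner's formula therefore reads
\begin{equation}\label{eq:bochner}
\Div\big((\Hess u)\nabla u\big)=|\Hess u|^2-|A\nabla u|^2.
\end{equation}
\item \emph{The Codazzi equation}: $\nabla A$ is totally symmetric. Since $\Tr A=0$, it follows that $\Div A=0$ and $\Div(A^2)=\frac12\nabla a^2$. Hence
\begin{equation}\label{eq:T}
T:=A^2-\tfrac12a^2g\qquad\text{satisfies}\qquad\Div T=0.
\end{equation}
\item \emph{Simons' identity} \cite{Simons}:
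\begin{equation}\label{eq:simons}
\tfrac12\Delta a^2=|\nabla A|^2-a^4.
\end{equation}
\item \emph{The trace-free inequality}: if $P$ is a symmetric trace-free $4\times4$ matrix and $e$ is a unit vector, then
\begin{equation}\label{eq:tf}
|Pe|^2\le\tfrac34|P|^2.
\end{equation}
Indeed, each eigenvalue $\lambda$ is minus the sum of the other three, so $\lambda^2\le3(|P|^2-\lambda^2)$.
\end{itemize}

\section{Potentials on Stable Minimal Hypersurfaces}\label{sec:pot}

From now on we suppose, aiming at a contradiction, that $a(x_0)>0$ for some $x_0\in M$. Then $M$ is noncompact, since otherwise $f=1$ would violate \eqref{eq:stable}. Let $B_R$ denote the open intrinsic ball of radius $R$ about $x_0$. Fix $\rho\in C_c^\infty(B_1)$ with
\[
0\le\rho\le a^2,\qquad\rho\not\equiv0.
\]

\begin{proposition}\label{prop:G}
There is a smooth function $G>0$ on $M$ such that $-\Delta G=\rho$ and
\begin{equation}\label{eq:energy}
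\int_M\big(|\nabla G|^2+a^2G^2\big)<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Exhaust $M$ by increasing, connected, precompact smooth domains $\Omega_j\supset\supp\rho$. Solve $-\Delta G_j=\rho$ in $\Omega_j$ with zero boundary values, and extend $G_j$ by zero. By the maximum principle, $G_j>0$ in $\Omega_j$ and $G_j\le G_{j+1}$. Using $\rho\le a^2$ and stability, we have
\[
\int_M|\nabla G_j|^2=\int_M\rho\, G_j\le\frac12\int_M\rho+\frac12\int_Ma^2G_j^2\le\frac12\int_M\rho+\frac12\int_M|\nabla G_j|^2.
\]
Therefore
\[
\int_Ma^2G_j^2\le\int_M|\nabla G_j|^2=\int_M\rho\, G_j\le\int_M\rho.
\]
For fixed $i$, the functions $G_j-G_i$, $j\ge i$, are harmonic in $\Omega_i$ and increase with $j$. The bound on $\int_M\rho\,G_j$ prevents them from tending to infinity, so they converge locally smoothly by Harnack's theorem. The limit $G=\lim G_j$ satisfies \eqref{eq:energy} by Fatou's lemma.
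\end{proof}

We set
\[
\xi=\frac{\nabla G}{G},\qquad p=|\xi|,\qquad S=\frac{\Hess G}{G},
\]
so that
\begin{equation}\label{eq:xi}
\nabla\xi=S-\xi\otimes\xi,\qquad\Div\xi=-p^2-\rho/G.
\end{equation}
The first of our two classical inequalities is Hardy's.

\begin{proposition}\label{prop:hardy}
Every compactly supported Lipschitz function $f$ satisfies
\[
\int_Mp^2f^2\le4\int_M|\nabla f|^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:xi}, we have $\int_Mp^2f^2\le-\int_Mf^2\Div\xi=2\int_Mf\langle\xi,\nabla f\rangle$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The second is due to Schoen--Simon--Yau \cite{SSY}, whose argument we recall.

\begin{proposition}\label{prop:ssy}
Every compactly supported Lipschitz function $f$ satisfies
\[
\int_Ma^4f^2\le\int_M|\nabla(af)|^2\le6\int_Ma^2|\nabla f|^2.
\]
\end{proposition}

\begin{proof}
The first inequality is stability. For the second, diagonalize $A$ at a point where $a>0$ and write $A_{ijk}=(\nabla_kA)_{ij}$. From $a\nabla_ka=\sum_iA_{ii}A_{iik}$ we get $|\nabla a|^2\le\sum_{i,k}A_{iik}^2$. The symmetry of $\nabla A$, followed by \eqref{eq:tf} for the matrices $\mathrm{diag}(A_{11k},\dots,A_{44k})$, gives
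\[
|\nabla A|^2\ge3\sum_{i,k}A_{iik}^2-2\sum_kA_{kkk}^2\ge\frac32\sum_{i,k}A_{iik}^2\ge\frac32|\nabla a|^2.
\]
Also $\nabla a=0$ almost everywhere on $\{a=0\}$. Multiplying \eqref{eq:simons} by $f^2$ and integrating, we thus find
\[
\frac32\int_Mf^2|\nabla a|^2+2\int_Maf\langle\nabla a,\nabla f\rangle\le\int_Ma^4f^2\le\int_M|\nabla(af)|^2.
\]
When the right side is expanded, the cross terms cancel and leave $\int_Mf^2|\nabla a|^2\le2\int_Ma^2|\nabla f|^2$. The claim follows from $|\nabla(af)|^2\le2f^2|\nabla a|^2+2a^2|\nabla f|^2$.
\end{proof}

\section{A Weighted Estimate for the Potential}\label{sec:est}

This section contains the main estimate.

\begin{theorem}\label{thm:finite}
The integral $J=\int_Ma^2p^2G^{2/5}$ is finite.
\end{theorem}

For $\eps>0$, define the smooth functions
\[
\varphi=G(G+\eps)^{-4/5},\qquad s=\frac45\cdot\frac{G}{G+\eps}.
\]
They satisfy
\begin{equation}\label{eq:phi}
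\nabla\varphi=(1-s)\varphi\,\xi,\qquad0<s<\tfrac45,\qquad\varphi\le\min\{G^{1/5},\eps^{-4/5}G\}.
\end{equation}
As $\eps\searrow0$, we have $\varphi\nearrow G^{1/5}$ and $s\nearrow\frac45$. We will never need to differentiate $s$.

All computations in this section take place on $U=M\setminus\supp\rho$. There $G$ is harmonic, so $\Tr S=0$.

\subsection{Divergence identities}

\begin{proposition}\label{prop:div}
On $U$ we have
\begin{align*}
\varphi^{-2}\Div(\varphi^2S\xi)&=|S|^2-|A\xi|^2-2s\,S(\xi,\xi),\\
\varphi^{-2}\Div(\varphi^2p^2\xi)&=2S(\xi,\xi)-(1+2s)p^4,\\
\varphi^{-2}\Div(\varphi^2T\xi)&=\langle A^2,S\rangle+(1-2s)\big(|A\xi|^2-\tfrac12a^2p^2\big).
\end{align*}
\end{proposition}

\begin{proof}
Since $S\xi=G^{-2}(\Hess G)\nabla G$, Bochner's formula \eqref{eq:bochner} gives
\[
\Div(S\xi)=|S|^2-|A\xi|^2-2S(\xi,\xi).
\]
From \eqref{eq:xi}, \eqref{eq:T}, and $\Tr S=0$ we get
\[
\Div(p^2\xi)=2S(\xi,\xi)-3p^4,\qquad\Div(T\xi)=\langle A^2,S\rangle-T(\xi,\xi),
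\]
where $T(\xi,\xi)=|A\xi|^2-\frac12a^2p^2$. Finally, \eqref{eq:phi} shows that every vector field $V$ satisfies $\varphi^{-2}\Div(\varphi^2V)=\Div V+2(1-s)\langle V,\xi\rangle$.
\end{proof}

We will test stability with the locally Lipschitz function $p\varphi$. Write $\xi=pe$ with $|e|=1$, choosing $e$ arbitrarily where $\xi=0$. Where $\xi\ne0$, \eqref{eq:xi} gives $\nabla p=Se-p^2e$, and so
\begin{equation}\label{eq:gradp}
\nabla(p\varphi)=\varphi\,(Se-sp^2e).
\end{equation}
Almost everywhere on $\{\xi=0\}$, both $\nabla p$ and $\nabla\xi=S$ vanish. Thus \eqref{eq:gradp} holds almost everywhere.

\subsection{A pointwise inequality}

Put
\[
Y=S\xi-\frac35p^2\xi+\frac14T\xi,\qquad E=|S|+p^2+a^2.
\]

\begin{proposition}\label{prop:key}
Almost everywhere on $U$,
\begin{equation}\label{eq:key}
\Div(\varphi^2Y)+\frac23\Big(a^2p^2\varphi^2-|\nabla(p\varphi)|^2\Big)+\frac1{48}\Big(a^4\varphi^2-6a^2|\nabla\varphi|^2\Big)\ge c\,\varphi^2E^2.
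\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:div}, \eqref{eq:phi}, and \eqref{eq:gradp}, the left side equals $\varphi^2(Q_0+Q_1)$, where
\begin{align*}
Q_0&=|S|^2-\frac23|Se|^2-\Big(\frac65+\frac{2s}3\Big)S(\xi,\xi)+\Big(\frac35+\frac{6s}5-\frac{2s^2}3\Big)p^4,\\
Q_1&=\frac14\langle A^2,S\rangle+\frac{a^4}{48}-\Big(\frac34+\frac s2\Big)|A\xi|^2+\Big(\frac5{12}+\frac s2-\frac{s^2}8\Big)a^2p^2.
\end{align*}
To complete the square in $Q_0$, define a symmetric trace-free tensor $Z$ by
\[
S=Z+\frac{tp^2}3\,(4e\otimes e-g),\qquad t=\frac9{10}+\frac s2.
\]
With $z=p^2Z(e,e)$, we have
\begin{align*}
|S|^2&=|Z|^2+\tfrac83tz+\tfrac43t^2p^4,& S(\xi,\xi)&=z+tp^4,\\
|Se|^2&=|Ze|^2+2tz+t^2p^4,&\langle A^2,S\rangle&=\langle A^2,Z\rangle+\tfrac t3\big(4|A\xi|^2-a^2p^2\big).
\end{align*}
Since $\frac65+\frac{2s}3=\frac43t$, the terms containing $z$ cancel, and
\begin{equation}\label{eq:Q0}
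Q_0=|Z|^2-\frac23|Ze|^2+\Big(\frac3{50}+\frac{3s}5-\frac{5s^2}6\Big)p^4\ge\frac12|Z|^2+\frac{p^4}{150}.
\end{equation}
Here we used \eqref{eq:tf} for $Z$. We also used that the coefficient of $p^4$ is concave in $s$, with values $\frac3{50}$ at $s=0$ and $\frac1{150}$ at $s=\frac45$.

Next, \eqref{eq:tf} gives $|A\xi|^2\le\frac34a^2p^2$, so
\begin{align*}
Q_1&=\frac14\langle A^2,Z\rangle+\frac{a^4}{48}-\Big(\frac9{20}+\frac s3\Big)|A\xi|^2+\Big(\frac{41}{120}+\frac{11s}{24}-\frac{s^2}8\Big)a^2p^2\\
&\ge\frac14\langle A^2,Z\rangle+\frac{a^4}{48}+\Big(\frac1{240}+\frac{s(5-3s)}{24}\Big)a^2p^2.
\end{align*}
The last term is nonnegative. By \eqref{eq:tf} the eigenvalues of $A^2$ are at most $\frac34a^2$, whence
\[
\big|A^2-\tfrac14a^2g\big|^2=|A^2|^2-\tfrac14a^4\le\tfrac12a^4.
\]
As $Z$ is trace-free, it follows that $|\langle A^2,Z\rangle|\le a^2|Z|/\sqrt2$. Together with \eqref{eq:Q0}, this yields
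\[
Q_0+Q_1\ge\Big(\frac12|Z|^2-\frac{a^2|Z|}{4\sqrt2}+\frac{a^4}{48}\Big)+\frac{p^4}{150}.
\]
The quadratic form in $(|Z|,a^2)$ in parentheses is positive definite, because its discriminant is $\frac1{32}-\frac1{24}<0$. Since $|S|\le|Z|+2p^2$, the right side is at least $cE^2$.
\end{proof}

\subsection{Proof of the weighted estimate}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\chi\ge0$ be Lipschitz with compact support in $U$. Multiply \eqref{eq:key} by $\chi^2$ and integrate. We integrate the first term by parts, apply \eqref{eq:stable} with $f=\chi p\varphi$ to the second, and apply Proposition \ref{prop:ssy} with $f=\chi\varphi$ to the third. The result is
\begin{align*}
c\int_M\chi^2\varphi^2E^2\le{}&-2\int_M\chi\varphi^2\langle Y,\nabla\chi\rangle+\frac23\int_M\Big(|\nabla(\chi p\varphi)|^2-\chi^2|\nabla(p\varphi)|^2\Big)\\
&+\frac18\int_Ma^2\Big(|\nabla(\chi\varphi)|^2-\chi^2|\nabla\varphi|^2\Big).
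\end{align*}
We have $|Y|\le pE$, $|\nabla(p\varphi)|\le\varphi E$, and $a|\nabla\varphi|\le\varphi E$. So the right side is at most
\[
\int_M\varphi^2\Big(4\chi E\,(p+a)|\nabla\chi|+(p+a)^2|\nabla\chi|^2\Big),
\]
and Young's inequality gives
\begin{equation}\label{eq:cacc}
\int_M\chi^2\varphi^2E^2\le C\int_M(p^2+a^2)\varphi^2|\nabla\chi|^2.
\end{equation}

For $R>2$, take $\chi$ to be the function of the distance to $x_0$ that equals $0$ on $B_1$, equals $1$ on $B_R\setminus B_2$, equals $0$ outside $B_{2R}$, and interpolates linearly in between. Its support lies in $U$, and is compact because $M$ is complete. In \eqref{eq:cacc}, use $\varphi\le G^{1/5}$ on $B_2$ and $\varphi\le\eps^{-4/5}G$ outside $B_R$. This gives
\[
\int_{B_R\setminus B_2}\varphi^2E^2\le C\int_{B_2}(p^2+a^2)G^{2/5}+\frac{C}{\eps^{8/5}R^2}\int_M\big(|\nabla G|^2+a^2G^2\big).
\]
The first term on the right is finite and independent of $R$ and $\eps$. By \eqref{eq:energy}, the second tends to zero as $R\to\infty$ with $\eps$ fixed. Letting $R\to\infty$ and then $\eps\searrow0$, we conclude by monotone convergence that $\int_{M\setminus B_2}E^2G^{2/5}<\infty$. Since $a^2p^2\le E^2$ and $B_2$ is precompact, $J$ is finite.
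\end{proof}

\section{Stable Bernstein Theorem}\label{sec:proof}

It remains to combine Theorem \ref{thm:finite} with the two inequalities of Section \ref{sec:pot}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $A\not\equiv0$, and let $\rho$, $G$, and $\varphi$ be as above. For a compactly supported Lipschitz function $f$, Propositions \ref{prop:hardy} and \ref{prop:ssy} give
\[
\int_Ma^2p^2f^2\le4\int_M|\nabla(af)|^2\le24\int_Ma^2|\nabla f|^2.
\]
Take $f=\eta_R\varphi$, where $0\le\eta_R\le1$ equals $1$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $|\nabla\eta_R|\le1/R$. By \eqref{eq:phi} and \eqref{eq:energy}, we have $a\varphi\in L^2(M)$. By Theorem \ref{thm:finite}, we have $a|\nabla\varphi|\le apG^{1/5}\in L^2(M)$. We may therefore let $R\to\infty$ to obtain
\[
\int_Ma^2p^2\varphi^2\le24\int_M(1-s)^2a^2p^2\varphi^2.
\]
Both integrands are bounded by the integrable function $a^2p^2G^{2/5}$. Letting $\eps\searrow0$, we get by dominated convergence
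\[
J\le\frac{24}{25}\,J.
\]
As $J$ is finite, it is zero. Hence $\nabla G$ vanishes on the open set $\{a>0\}$, and so does $\rho=-\Delta G$. This contradicts $0\le\rho\le a^2$ and $\rho\not\equiv0$.

Thus $A\equiv0$, and since $M$ is connected, the immersion is a local isometry into an affine hyperplane. By completeness it is a covering map. The hyperplane is simply connected, so the immersion is an isometry onto it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} E. Bombieri, E. De Giorgi, and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia, and A. Roncoroni, \emph{Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\R^4$}, arXiv:2604.14393.

\bibitem{CMR} G. Catino, P. Mastrolia, and A. Roncoroni, \emph{Two rigidity results for stable minimal hypersurfaces}, Geom. Funct. Anal. \textbf{34} (2024), 1--18.

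\bibitem{CL2} O. Chodosh and C. Li, \emph{Stable anisotropic minimal hypersurfaces in $\R^4$}, Forum Math. Pi \textbf{11} (2023), e3.

\bibitem{CL} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. \textbf{233} (2024), 1--31.

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter, and D. Stryker, \emph{Stable minimal hypersurfaces in $\R^5$}, arXiv:2401.01492.

\bibitem{Colding} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

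\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. \textbf{362} (1985), 102--129.

\bibitem{HLW} H. Hong, H. Li, and G. Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

\bibitem{HW} H. Hong and G. Wang, \emph{Mixed radial volume comparison under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem{Lynch} S. Lynch, \emph{The Cheng--Yau gradient estimate for Jacobi fields}, arXiv:2611.12758.

\bibitem{Mazet} L. Mazet, \emph{Stable minimal hypersurfaces in $\R^6$}, arXiv:2405.14676.

\bibitem{P} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

\bibitem{SSY} R. Schoen, L. Simon, and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature}, Comment. Math. Helv. \textbf{51} (1976), 333--341.

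\bibitem{Simons} J. Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
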